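# FILTER STABILITY IS A GENERIC PROPERTY OF THE SENSOR

Claude

*Autonomous unpublished manuscript*

The nonlinear filter forgets its initial condition when the model is observable or the signal mixes in a strong sense, and it may fail to do so otherwise. We show that failure is exceptional. For every Markov chain with an ergodic invariant measure, on any Polish space, a generic Lipschitz scalar sensor makes the filter stable for all absolutely continuous priors and at every noise level. On Euclidean and Hilbert spaces the same holds for generic $C^1$ sensors. No mixing, regularity or dimension assumption is placed on the signal. The result extends to a large class of non-Markov stationary signals, for which it is false with $C^\infty$ sensors. We also prove that additional observation noise never destroys stability for a stationary signal. For unstable signals with noise in a single direction, a generic sensor gives a stable filter as soon as some estimator has tight error. In particular, the detectability criterion of linear filtering generically survives arbitrary bounded nonlinearities.

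**1. Introduction.** The theorems of Takens [20] and Aeyels [1] state that one generic scalar measurement, recorded over time, determines the state of a finite-dimensional deterministic system, under mild conditions on its periodic orbits. One therefore rarely needs to analyze a particular sensor: bad sensors exist, but an arbitrarily small perturbation repairs them. We ask whether nonlinear filtering obeys a similar principle.

Let $(X_n)$ be a Markov chain, observed through a sensor $h$ as
$$Y_n=h(X_n)+\kappa V_n,$$
where the $V_n$ are independent standard Gaussian vectors. The filter $\pi_n^\mu$ is the conditional law of $X_n$ given $Y_0,\dots,Y_n$ when $X_0\sim\mu$. It is called stable if the filters started from different priors merge as $n\to\infty$.

Two general mechanisms are known to produce stability. The first is mixing of the signal. It suffices that the signal converge to equilibrium in total variation [25], or in a local version of this sense [21]. Kunita's argument [11], which would have reduced the assumption to triviality of the tail, has a gap [3], and its conclusion is false in general [26]. The second mechanism is observability, which means that the law of the observations determines the prior. It implies stability on compact spaces [23], and a uniform version implies stability for arbitrary signals [24]; see also [12]. The uniform version is verified in [24] for linear models and for classes of invertible sensors. The two mechanisms combine into the sharp condition of detectability for finite state spaces [13, 23] and for linear models [15, 16].

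For many signals, however, neither mechanism is available, whichever scalar sensor is used.

EXAMPLE 1.1. Let $X_n=(\theta_n,W_n)$, where $\theta_{n+1}=\theta_n+\alpha$ is an irrational rotation of the circle and the $W_n$ are independent and uniform on $[0,1]^2$. The uniform law $m$ is ergodic but not mixing. No continuous scalar sensor makes the model observable. Indeed, $h(\theta,\cdot)$ takes the same value at two points $w\ne w'$, and the initial states $(\theta,w)$ and $(\theta,w')$ give the same observation law.

The filter can be unstable. If $h(\theta,w)=\cos2\theta$ and $d\mu/dm=1+\cos\theta$, then $\pi^m_n(\cos\theta)=0$ by symmetry, while $\mathbf E^\mu\pi_n^\mu(\cos\theta)=\frac12\cos n\alpha$.

Thus observability is not a generic property. Our main result is that stability is.

> *For every Markov chain with an ergodic invariant probability $m$, a generic scalar sensor makes the filter stable for all priors $\mu\ll m$ and all $\kappa\geq0$.*

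Here generic refers to Baire category in the Lipschitz or $C^1$ topology (Corollary 3.3). The signal may be deterministic or random, of finite or infinite dimension, and its transition kernel need only be measurable. The underlying Theorem 3.2 does not use the Markov property. It is a generic solution, for stationary signals, of the problem of merging of opinions with partial information formulated in [24]. Theorem 3.5 is a continuous time version which covers every mixing signal, and so every signal with trivial tail.

The idea is to use the sensor as a carrier wave. Given a bounded function $g$, replace $h$ by
$$h'=h+\frac\beta N\,g\sin(Nh).$$
This perturbation has size $O(\beta)$ in $C^1$, however large $N$ is. Yet $-\frac2\beta\cos(Nh')$ equals $g$, up to $O(\beta)$ and rapidly oscillating terms. Noiseless observation of $h'$ therefore reveals long weighted averages of $g(X_n)$, and loses almost nothing that $h$ revealed. Now suppose that the filter is unstable for $h$. Then some quantity which $h$ never reveals keeps influencing $g(X_n)$, and a suitable average reveals a definite part of it. The information carried by the sensor thus jumps under arbitrarily small perturbations. Since this information is semicontinuous in $h$, such sensors are exceptional.

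This argument concerns noiseless observations. We pass to $\kappa>0$ by a second result: for a stationary signal, *increasing the noise never destroys stability* (Theorem 3.4). Several stability proofs require small noise, and it was suggested in [24] that such restrictions do not reflect the true mechanism. For stationary signals, a restriction of this kind is never necessary.

The same modulation applies to unstable signals. Suppose that the transition kernel is arbitrary, except that each step includes an independent displacement with a density along one fixed line. For a generic sensor, the filter is then stable whenever some estimator tracks the signal with tight error (Theorem 3.8). If the density is smooth and the sensor increases along the line, this holds in the $C^\infty$ topology. In contrast to the nonlinear results of [7, 22, 24], the sensor need not be invertible in any sense, and the noise need not control the remaining directions.

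Several ideas are borrowed. The combination of the theorem of Blackwell and Dubins [4] with deconvolution comes from [6, 23, 24], and the passage from predictor to filter in Section 6 is in the spirit of [22]. The perturbation resembles the corrugations of Nash [14]. Arguing at continuity points of a semicontinuous function is the scheme of the Mañé–Bochi theorem [5]. Earlier extensions of Takens' theorem treat deterministic dynamics on sets of finite dimension [2, 18], embeddings that depend on the realization of the noise [19], or recovery of the coefficients of a diffusion [9]. Our results do not rest on reconstructing the state, which Example 1.1 rules out.

The results have limits. They give no rate of convergence, and they concern category rather than a measure on sensors. Theorem 3.2 is false for $C^\infty$ sensors (Proposition 3.6). We do not know whether it holds for them when the signal is ergodic.

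Section 2 sets up the model. Section 3 states the results and gives the short proofs. The remaining proofs occupy Sections 4–6, and Appendix A contains two estimates for oscillatory integrals.

**2. The hidden Markov model.**

2.1. *Preliminaries.* Let $E$ be a Polish space with a complete metric $d$. We write $\|f\|_\infty$ and $\|f\|_L$ for the uniform norm and the Lipschitz constant. The set of real functions for which both are at most one is $\mathrm{Lip}(E)$, and
$$\|\mu-\nu\|_{\rm BL}=\sup_{f\in \mathrm{Lip}(E)}|\mu(f)-\nu(f)|.$$
This distance is measurable when $\mu,\nu$ are random ([24], Corollary A.2). The bounded uniformly continuous functions on $\mathbb R^k$ form the space $U_b(\mathbb R^k)$. We write $\gamma_\kappa$ for the law $N(0,\kappa^2I)$.

A set is *residual* if it contains a countable intersection of dense open sets. A statement holds *generically* if it holds on a residual set. All spaces of sensors below are Baire spaces, so their residual subsets are dense. We use three known facts.

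- **(F1)** A real lower semicontinuous function on a complete metric space is continuous at each point of a residual set (Baire).
- **(F2)** If $\mathbf Q\ll\mathbf P$ are laws of a sequence $(Y_n)$ in $\mathbb R^q$, their conditional laws of $Y_n$ given $Y_0,\dots,Y_{n-1}$ merge in total variation $\mathbf Q$-a.s. [4].
- **(F3)** For $\kappa>0$, the set $\{u*\gamma_\kappa:u\in U_b(\mathbb R^k)\}$ is uniformly dense in $U_b(\mathbb R^k)$ ([24], Proposition C.1).

Fix the observation dimension $q\ge1$; the case of most interest is $q=1$. A *sensor* is a map $h=(h^1,\dots,h^q):E\to\mathbb R^q$. Throughout, $\mathcal H$ denotes either of the following spaces:

- $\mathcal H^L$, the space of all Lipschitz sensors;
- $\mathcal H^1$, when $E$ is a separable Hilbert space, the space of Lipschitz sensors with a uniformly continuous derivative.

Both are complete for the metric $\operatorname{dist}(h,h')=\min\{1,\|h-h'\|_\infty+\|h-h'\|_L\}$.

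Let $(x_j)$ be dense in $E$. For $\mathcal H^L$, let $\mathcal G$ consist of $1$ and all finite products of the functions $\min\{1,d(\cdot,x_j)\}$. For $\mathcal H^1$, use the functions $\cos\langle x_j,\cdot\rangle$ and $\sin\langle x_j,\cdot\rangle$ instead. The family $\mathcal G$ is countable, is bounded by one, and separates points. By the monotone class theorem, its span is dense in $L^1(m)$ for every probability $m$.

Given $h\in\mathcal H$, a real function $g$ of the same regularity with $|g|\le1$, and $\beta,N>0$, define the *modulated sensor*
$$h_{\beta,N}=\Big(h^1+\frac\beta N\,g\sin(Nh^1),\,h^2,\dots,h^q\Big)\in\mathcal H .$$
It satisfies
$$\operatorname{dist}(h_{\beta,N},h)\le\beta\|h\|_L+\frac\beta N(1+\|g\|_L).\tag{2.1}$$
From $|\cos(a+b)-\cos a+b\sin a|\le b^2/2$ and $2\sin^2a=1-\cos 2a$ we obtain
$$-\frac2\beta\cos(Nh^1_{\beta,N})=g-g\cos(2Nh^1)-\frac2\beta\cos(Nh^1)+r,\qquad |r|\le\beta.\tag{2.2}$$

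2.2. *Hidden Markov model.* The signal $X=(X_n)$ takes values in $E$. The observations are $Y_n=h(X_n)+\kappa V_n$, where $\kappa\ge0$ and the $V_n$ are i.i.d. with law $\gamma_1$, independent of $X$. Put $\mathcal Y_n=\sigma\{Y_0,\dots,Y_n\}$. When $X$ is a Markov chain with kernel $P$ and initial law $\mu$, we denote the law of the model by $\mathbf P^\mu$ and set $\pi_n^\mu=\mathbf P^\mu(X_n\in\cdot\,|\mathcal Y_n)$.

We also use a setting without the Markov property. Let $(X_n)_{n\in\mathbb Z}$ be stationary under $\mathbf P$, with marginal law $m$. An *opinion* is a probability $\mathbf Q$ whose density $\Lambda=d\mathbf Q/d\mathbf P$ is $\sigma(X)$-measurable. If $X$ is a stationary Markov chain and $\Lambda=\frac{d\mu}{dm}(X_0)$, then $(X_n,Y_n)_{n\ge0}$ has law $\mathbf P^\mu$ under $\mathbf Q$.

2.3. *The filtering problem.* In this subsection the signal is stationary.

DEFINITION 2.1. The opinion $\mathbf Q$ *merges* with $\mathbf P$, for the sensor $h$ and noise level $\kappa$, if
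$$\mathbf E_{\mathbf Q}\|\mathbf Q(X_n\in\cdot\,|\mathcal Y_n)-\mathbf P(X_n\in\cdot\,|\mathcal Y_n)\|_{\rm BL}\xrightarrow{n\to\infty}0 .$$

For an integrable $\Lambda$, a bounded $G$ and a $\sigma$-field $\mathcal A$, put
$$\Delta(\Lambda,G|\mathcal A)=\mathbf E|\operatorname{Cov}(\Lambda,G|\mathcal A)| .$$
This is a seminorm in each of $\Lambda$ and $G$, and
$$\Delta(\Lambda,G|\mathcal A)\le2\min\{\|\Lambda\|_1\|G\|_\infty,\ \|\Lambda\|_\infty\|G\|_1\}.\tag{2.3}$$

LEMMA 2.2. *An opinion with density $\Lambda$ merges with $\mathbf P$ if and only if*
$$\Delta(\Lambda,g(X_n)|\mathcal Y_n)\to0\tag{2.4}$$
*for all $g\in\mathrm{Lip}(E)$. Moreover, every opinion merges if (2.4) holds for all $g\in\mathcal G$ and all $\Lambda$ in a family of bounded variables whose span is dense in $L^1(\sigma(X))$.*

PROOF. By the Bayes formula,
$$\mathbf E_{\mathbf Q}|\mathbf E_{\mathbf Q}(g(X_n)|\mathcal Y_n)-\mathbf E(g(X_n)|\mathcal Y_n)|=\Delta(\Lambda,g(X_n)|\mathcal Y_n).$$
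Hence merging implies (2.4).

Conversely, fix $\eta>0$. Choose a compact $K$ with $m(K^c)<\eta$, and a finite $F\subset\mathrm{Lip}(E)$ that is $\eta$-dense in $\mathrm{Lip}(E)$ for the uniform norm on $K$. Any two probabilities $\rho,\rho'$ satisfy
$$\|\rho-\rho'\|_{\rm BL}\le\sum_{g\in F}|\rho(g)-\rho'(g)|+2\eta+2\rho(K^c)+2\rho'(K^c).$$
Apply this to the two conditional laws. The $\mathbf Q$-expectations of their masses on $K^c$ have the form $\mathbf E(\Lambda W)$ with $0\le W\le1$ and $\mathbf EW<\eta$. They therefore tend to zero with $\eta$, uniformly in $n$. This proves the equivalence.

For the last claim, use the second bound in (2.3) and stationarity to extend (2.4) to all bounded $g$. Then use the first bound to extend it to all integrable $\Lambda$. □

**3. Main results.**

3.1. *Stationary signals.* A signal that is constant in time and has a positive density on $\mathbb R^2$ cannot be filtered stably with a scalar $C^1$ sensor. The following condition excludes obstructions of this type.

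DEFINITION 3.1. A stationary signal is *nonrepeating* if there is a countable set $D\subset E$ such that
$$\mathbf P(X_n=X_0\notin D)\xrightarrow{n\to\infty}0.$$

Every mixing signal is nonrepeating. To see this, let $D$ be the set of atoms of $m$, and split $E\setminus D$ into finitely many sets $A$ of measure at most $\eta$. The probability above is at most $\sum_A\mathbf P(X_0\in A,X_n\in A)$, which tends to $\sum_Am(A)^2\le\eta$.

THEOREM 3.2. *Let $X$ be a nonrepeating stationary signal. Then a generic sensor $h\in\mathcal H$ has the following property: every opinion merges with $\mathbf P$ at every noise level $\kappa\geq0$.*

The proof is in Section 5. For ergodic Markov chains the hypothesis is automatic. Ergodicity here means only that shift-invariant events are trivial.

COROLLARY 3.3. *Let $P$ be any transition kernel on $E$ with an ergodic invariant probability $m$. Then for generic $h\in\mathcal H$,*
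$$\mathbf E^\mu\|\pi_n^\mu-\pi_n^m\|_{\rm BL}\xrightarrow{n\to\infty}0\qquad\text{for all }\mu\ll m\text{ and all }\kappa\ge0 .$$

PROOF. Let $D$ be the set of atoms of $m$. By the ergodic theorem, $m$-a.e. $x$ satisfies $n^{-1}\sum_{k\le n}P^k(x,A)\to m(A)$ for every $A$ in a countable base of $E$. Letting $A$ shrink to $x$ gives
$$\frac1n\sum_{k\le n}P^k(x,\{x\})\to0\qquad\text{for $m$-a.e. }x\notin D .$$
Now $P^n(x,\{x\})$ is the renewal sequence of returns to $x$. By the renewal theorem ([8], Chapter XIII), such a sequence either tends to zero or has a positive Cesàro limit. Therefore
$$\mathbf P^m(X_n=X_0\notin D)=\int_{D^c}P^n(x,\{x\})\,m(dx)\to0,$$
and Theorem 3.2 applies. □

The corollary covers, for instance, any deterministic or stochastic partial differential equation that defines a Markov process on a separable Hilbert space, sampled at a fixed period, together with any ergodic invariant measure of the sampled chain.

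3.2. *The noise level.* The next result holds for every sensor. It is proved in Section 4.

THEOREM 3.4. *Let $X$ be a stationary signal and $h$ a measurable sensor. If an opinion merges with $\mathbf P$ at the noise level $\kappa\ge0$, then it merges at every level $\kappa'>\kappa$.*

Each stationary model therefore has a single threshold $\kappa_c\in[0,\infty]$. All opinions merge when $\kappa>\kappa_c$, and some opinion fails to merge when $\kappa<\kappa_c$. In the Markov case the same conclusion holds for the class of priors $\mu\ll m$. Example 1.1 has $\kappa_c=\infty$, whereas Theorem 3.2 gives $\kappa_c=0$ for generic sensors.

3.3. *Continuous time.* Let $(X_t)_{t\in\mathbb R}$ be stationary with càdlàg paths, and let
$$Y_t=\int_0^th(X_s)\,ds+\kappa B_t,$$
where $B$ is an independent Wiener process. Put $\mathcal Y_t=\sigma\{Y_s:0\le s\le t\}$. Definitions 2.1 and 3.1 and Lemma 2.2 carry over with $t$ in place of $n$.

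THEOREM 3.5. *Suppose that $X$ is nonrepeating, as is the case if it is mixing. Then for generic $h\in\mathcal H$, every opinion merges with $\mathbf P$ at every noise level $\kappa>0$.*

The proof is at the end of Section 5.

3.4. *Smooth sensors.* Some restriction on the regularity of the sensors is necessary in Theorem 3.2.

PROPOSITION 3.6. *There is a nonrepeating stationary signal in $\mathbb R^2$ such that, for every scalar $C^\infty$ sensor and every $\kappa\ge0$, some opinion fails to merge.*

PROOF. Let $(e_k)_{k\ge1}$ be the real trigonometric orthonormal basis of the mean zero functions on $[0,1]^2$, ordered by increasing frequency, with $|e_k|\le\sqrt2$. Let the $\zeta_k$ be i.i.d. with density $\cos^2(\pi t/2)$ on $[-1,1]$, and put
$$\rho=1+\sum_ka_k\zeta_ke_k,\qquad a_k=\frac1{4k^2}.$$
This is a random probability density. Given $\rho$, let the $X_n$ be i.i.d. with density $\rho$. The signal is stationary and nonrepeating, and $\rho$ is $\sigma(X)$-measurable by the law of large numbers.

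Fix a smooth $h$. There is a nonzero smooth function $\psi$, compactly supported in the open square, such that the image of the measure $\psi\,dx$ under $h$ vanishes. If $h$ is constant on the square, any such $\psi$ with mean zero will do. Otherwise take
$$\psi=\partial_1h\,\partial_2\chi-\partial_2h\,\partial_1\chi$$
for a test function $\chi$ that makes $\psi\neq0$. Integration by parts gives $\int u(h)\psi\,dx=0$ for every continuous $u$.

The coefficients $\psi_k$ of $\psi$ decay faster than any power of $k$, so $(\psi_k/a_k)\in\ell^2$. The Hellinger affinity between the law of $\zeta_k$ and its translate by $s$ is at least $1-Cs^2$. Affinities multiply over product measures [10]. Hence the laws of $\rho$ and $\rho+t\psi$ are not mutually singular when $t\ne0$ is small.

It follows that $\rho$ is not a.s. a function of its image $h_*\rho$. Indeed, a set of full measure on which $\rho\mapsto h_*\rho$ is injective would be disjoint from its translate by $t\psi$. Given $h_*\rho$, the observations are independent of $\rho$. So there is a $k$ with $\mathbf E\operatorname{Var}(\zeta_k|\mathcal Y_\infty)>0$.

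Take $\Lambda=1+\zeta_k$. Then $\operatorname{Cov}(\Lambda,e_k(X_n)|\mathcal Y_{n-1})=a_k\operatorname{Var}(\zeta_k|\mathcal Y_{n-1})$, which does not tend to zero in $L^1$. On the other hand,
$$\Delta(\Lambda,e_k(X_n)|\mathcal Y_{n-1})\le\Delta(\Lambda,e_k(X_n)|\mathcal Y_n)+\sqrt2\,\|\mathbf E(\Lambda|\mathcal Y_n)-\mathbf E(\Lambda|\mathcal Y_{n-1})\|_1 .$$
The last term tends to zero, so (2.4) fails. □

3.5. *Unstable signals.* We now take $E=\mathbb R^d$ and drop stationarity. Fix a unit vector $e$ and a probability density $p$ on $\mathbb R$. Let $\lambda$ be the law of $\xi e$, where $\xi$ has density $p$. We consider kernels of the form
$$P(x,\cdot)=P_0(x,\cdot)*\lambda,\tag{3.1}$$
where $P_0$ is an arbitrary transition kernel.

DEFINITION 3.7. The model is *trackable* under $\nu$ if there are $\mathcal Y_{n-1}$-measurable estimates $\hat X_n$ such that $(X_n-\hat X_n)_{n\geq1}$ is tight under $\mathbf P^\nu$.

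Every tight signal is trackable, with $\hat X_n=0$.

Let $\mathcal H^\infty_e$ consist of the smooth sensors whose derivatives of each positive order are bounded and which satisfy $\inf_x\partial_eh^1(x)>0$. We give it the topology of uniform convergence of the sensor and of each derivative. It is an open subset of a complete metric space.

THEOREM 3.8. *Let $\mathcal S$ be one of the following spaces:*

1. *$\mathcal H^1$, with no condition on $p$;*
2. *$\mathcal H_e^\infty$, if $p$ is smooth and all its derivatives are integrable.*

*There is a residual set of sensors in $\mathcal S$, depending only on $e$ and $p$, with the following property. For every kernel (3.1), every $\kappa>0$, and all priors $\mu\ll\nu$ such that the model is trackable under $\nu$,*
$$\mathbf E^\mu\|\pi_n^\mu-\pi_n^\nu\|_{\rm BL}\xrightarrow{n\to\infty}0 .$$

The proof is in Section 6. As an application, consider
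$$X_{n+1}=AX_n+b(X_n)+W_{n+1}+\xi_{n+1}e .\tag{3.2}$$
Here $b$ is bounded and measurable. The sequences $(W_n)$ and $(\xi_n)$ are i.i.d., integrable, and independent of each other and of $X_0$, and $\xi_n$ has density $p$. We allow $W_n=0$. Recall that $\{A,C\}$ is *detectable* if $A-KC$ has spectral radius less than one for some matrix $K$.

COROLLARY 3.9. *Let $\{A,C\}$ be detectable. For generic $h$ in the open set $\{h\in\mathcal S:\sup_x|h(x)-Cx|<\infty\}$, the filter for (3.2) satisfies $\mathbf E^\mu\|\pi_n^\mu-\pi_n^\nu\|_{\rm BL}\to0$ for all $b$, all $\kappa>0$ and all $\mu\ll\nu$.*

PROOF. Put $\hat X_0=0$ and $\hat X_{n+1}=A\hat X_n+K(Y_n-C\hat X_n)$. Then
$$X_{n+1}-\hat X_{n+1}=(A-KC)(X_n-\hat X_n)+\eta_n,\qquad\sup_n\mathbf E^\nu|\eta_n|<\infty .$$
So the model is trackable under every prior. □

The corollary does not hold for every sensor. Let $X^1_{n+1}=2X_n^1+\xi_{n+1}$ with Gaussian $\xi_n$, let $X^2_{n+1}=\tanh(2X_n^2)$, and take $h(x)=Cx=x^1$. The linear part $A=\operatorname{diag}(2,0)$ is detectable. But under a product prior the filter learns nothing about which stable fixed point the second coordinate occupies. A generic $C^\infty$-small perturbation of $h$ removes this instability, simultaneously for every bounded nonlinearity.

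**4. Proof of Theorem 3.4.** We prove a statement about an arbitrary stationary observation sequence.

PROPOSITION 4.1. *Let $(X_n,Z_n)_{n\in\mathbb Z}$ be stationary with values in $E\times\mathbb R^q$. Let $Y_n=Z_n+\tau V_n'$, where $\tau>0$ and $V'$ is an independent i.i.d. standard Gaussian sequence. Put $\mathcal Z_n=\sigma\{Z_0,\dots,Z_n\}$. For every $\Lambda\in L^1(\sigma(X))$ and every bounded measurable $g$,*
$$\Delta(\Lambda,g(X_n)|\mathcal Z_n)\to0\quad\text{implies}\quad\Delta(\Lambda,g(X_n)|\mathcal Y_n)\to0 .$$

PROOF. *Step 1: reduction to a function of finitely many $Z_j$.* Put $G_n=\mathbf E(g(X_n)|\mathcal Z_n)$. Since $\mathcal Y_n\subset\mathcal Z_n\vee\sigma(V')$ and $V'$ is independent of $(X,Z)$,
$$\operatorname{Cov}(\Lambda,g(X_n)-G_n|\mathcal Y_n)=\mathbf E\big(\operatorname{Cov}(\Lambda,g(X_n)|\mathcal Z_n)\,\big|\,\mathcal Y_n\big).$$
This tends to zero in $L^1$ by hypothesis. It remains to show that $\Delta(\Lambda,G_n|\mathcal Y_n)\to0$. We prove this for every $\Lambda$, without using the hypothesis. By (2.3) and scaling we may therefore assume $|\Lambda|\le1$.

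The martingale $\mathbf E(g(X_0)|Z_{-n},\dots,Z_0)$ converges in $L^1$. Hence, given $\eta>0$, stationarity provides an integer $k$ and a compactly supported continuous function $G$ such that
$$\|G_n-G(\mathbf Z_n)\|_1\le\eta\quad\text{for all large }n,\qquad\mathbf Z_n=(Z_{n-k},\dots,Z_n).$$
By (2.3) it suffices to prove that $\Delta(\Lambda,G(\mathbf Z_n)|\mathcal Y_n)\to0$.

*Step 2: deconvolution.* Put $\ell=n-k-1$, $\mathbf Y_n=(Y_{n-k},\dots,Y_n)$ and $\Lambda_n=\Lambda-\mathbf E(\Lambda|\mathcal Y_\ell)$. Martingale convergence gives
$$\|\mathbf E(\Lambda_n|\mathcal Y_n)\|_1\to0.\tag{4.1}$$
Define the random signed measure
$$\rho_n(\cdot)=\mathbf E(\Lambda_n1_{\{\mathbf Z_n\in\,\cdot\,\}}|\mathcal Y_\ell).$$
Its total variation is at most $2$. The noise in $\mathbf Y_n$ is independent of $\sigma(\Lambda_n,\mathbf Z_n)\vee\mathcal Y_\ell$. So for bounded $u$,
$$\rho_n(u*\gamma_\tau)=\mathbf E(\Lambda_nu(\mathbf Y_n)|\mathcal Y_\ell)=\mathbf E\big(\mathbf E(\Lambda_n|\mathcal Y_n)\,u(\mathbf Y_n)\,\big|\,\mathcal Y_\ell\big).$$
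This tends to zero in $L^1$ by (4.1). From (F3) we conclude that
$$\mathbf E|\rho_n(\varphi)|\to0\qquad\text{for all }\varphi\in U_b(\mathbb R^{q(k+1)}).\tag{4.2}$$

*Step 3: conditioning on the recent observations.* In view of (4.1), we need only show that $\|\mathbf E(\Lambda_nG(\mathbf Z_n)|\mathcal Y_n)\|_1\to0$. Write the sign of this conditional expectation as $\Psi_n(Y_0,\dots,Y_\ell,\mathbf Y_n)$. Integrating out the noise in $\mathbf Y_n$ gives
$$\|\mathbf E(\Lambda_nG(\mathbf Z_n)|\mathcal Y_n)\|_1=\mathbf E\,\rho_n(G\psi_n),$$
where
$$\psi_n(z)=\int\Psi_n(Y_0,\dots,Y_\ell,z+v)\,\gamma_\tau(dv).$$
The random functions $\psi_n$ satisfy $|\psi_n|\le1$ and $\|\psi_n\|_L\le1/\tau$. Since $G$ has compact support, the Arzelà–Ascoli theorem places all the functions $G\psi_n$ in one deterministic compact subset of $U_b$. If $F$ is a finite $\delta$-net of this set, then
$$\mathbf E\rho_n(G\psi_n)\le2\delta+\sum_{\varphi\in F}\mathbf E|\rho_n(\varphi)|.$$
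Now apply (4.2) and let $\delta\to0$. □

PROOF OF THEOREM 3.4. Apply Proposition 4.1 with $Z_n=h(X_n)+\kappa V_n$, $n\in\mathbb Z$, and $\tau^2=\kappa'^2-\kappa^2$. Then use Lemma 2.2. □

**5. Proofs of Theorems 3.2 and 3.5.** We first treat noiseless observations. Let
$$\mathcal Z_n^h=\sigma\{h(X_0),\dots,h(X_n)\},\qquad\mathcal Z^h=\bigvee_n\mathcal Z^h_n,$$
and let $\Pi_h$ denote conditional expectation given $\mathcal Z^h$. Fix $D$ as in Definition 3.1. Call $h$ *separating* if, almost surely,
$$h^1(X_n)=h^1(X_0)\ \Rightarrow\ X_n=X_0\qquad\text{for all }n\ge1,$$
$$h^1(X_0)=h^1(x)\ \Rightarrow\ X_0=x\qquad\text{for all }x\in D.$$
For such a sensor, each event $\{X_n=x\}$ with $x\in D$ belongs to $\mathcal Z_n^h$ up to a null set.

LEMMA 5.1. *A generic $h\in\mathcal H$ is separating.*

PROOF. Add the laws of the pairs $(X_0,X_n)$, $n\ge1$, and $(X_0,x)$, $x\in D$, with positive summable weights. Let $\omega$ be the restriction of this measure to the complement of the diagonal. Then $h$ is separating exactly when
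$$s(h):=\omega\{(x,x'):h^1(x)=h^1(x')\}=0 .$$
By Fatou's lemma $s$ is upper semicontinuous, so its zero set is a $G_\delta$.

For density, enumerate $\mathcal G=\{g_j\}$ and choose $c_j>0$ with $\sum c_j(\|g_j\|_\infty+\|g_j\|_L)<\varepsilon$. Add $\sum_jt_jc_jg_j$ to $h^1$, where the $t_j$ are i.i.d. and uniform on $[0,1]$. As $\mathcal G$ separates points, any fixed pair $x\ne x'$ receives equal values with probability zero. By Fubini's theorem, the perturbed sensor is almost surely separating. □

LEMMA 5.2. *Suppose that $h_k\to h$ uniformly.*

1. *For every $W\in L^2(\mathcal Z^h)$, we have $\Pi_{h_k}W\to W$ in $L^2$.*
2. *For every $\Lambda\in L^2$,*
$$\|\Pi_{h_k}\Lambda\|_2^2=\|\Pi_h\Lambda\|_2^2+\|\Pi_{h_k}(\Lambda-\Pi_h\Lambda)\|_2^2+o(1).$$

*In particular, $a_\Lambda(h):=\|\Pi_h\Lambda\|_2^2$ is lower semicontinuous on $\mathcal H$.*

PROOF. If $W$ is a bounded continuous function of finitely many $h(X_n)$, then the same function of the $h_k(X_n)$ converges to $W$ in $L^2$. This proves the first claim for a dense set of $W$, and hence for all $W$, since projections are contractions.

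For the second claim, write $\Lambda=\Pi_h\Lambda+(\Lambda-\Pi_h\Lambda)$ and expand the square. By the first claim, $\|\Pi_{h_k}\Pi_h\Lambda\|_2\to\|\Pi_h\Lambda\|_2$. The cross term $2\langle\Pi_{h_k}\Pi_h\Lambda,\Lambda-\Pi_h\Lambda\rangle$ tends to $2\langle\Pi_h\Lambda,\Lambda-\Pi_h\Lambda\rangle=0$. □

The next lemma is the main step.

LEMMA 5.3. *Let $\Lambda$ be $\sigma(X)$-measurable with $|\Lambda|\le1$. If $h$ is separating and $a_\Lambda$ is continuous at $h$, then*
$$\Delta(\Lambda,g(X_n)|\mathcal Z_n^h)\to0\qquad\text{for all }g\in\mathcal G .$$

PROOF. Suppose that the conclusion fails for some $g$. Put $\tilde\Lambda=\Lambda-\Pi_h\Lambda$, so that $\|\tilde\Lambda\|_2\le1$.

*Step 1: a statistic that is correlated with $\tilde\Lambda$.* Let $u_n$ be the sign of $\operatorname{Cov}(\Lambda,g(X_n)|\mathcal Z^h_n)$. Since $\mathbf E(\Lambda|\mathcal Z_n^h)\to\Pi_h\Lambda$ in $L^2$,
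$$\Delta(\Lambda,g(X_n)|\mathcal Z_n^h)=\mathbf E(\tilde\Lambda\,u_n\,g(X_n))+o(1).$$
Hence there is $c>0$ such that
$$\mathbf E(\tilde\Lambda\,u_n\,g(X_n))>c\tag{5.1}$$
for infinitely many $n$. The variables $1_D(X_n)$ and $g(X_n)1_D(X_n)$ are $\mathcal Z^h$-measurable, and $\tilde\Lambda$ is orthogonal to $L^2(\mathcal Z^h)$. We may therefore multiply $u_n$ by $1_{D^c}(X_n)$ without changing (5.1). From now on we use only that $u_n$ is $\mathcal Z^h$-measurable, is bounded by one, and vanishes on $\{X_n\in D\}$.

Fix $\beta>0$, and choose an integer $K$ with
$$(1+2/\beta)\sqrt{5/K}\le\beta.\tag{5.2}$$
As the signal is nonrepeating, we can select times $n_1<\dots<n_K$ that satisfy (5.1) and
$$\mathbf P(X_{n_i}=X_{n_j}\notin D)\le1/K\qquad(i\ne j).\tag{5.3}$$
Write $v_j=u_{n_j}$, $g_j=g(X_{n_j})$ and $z_j=h^1(X_{n_j})$. The statistic
$$S=\frac1K\sum_{j=1}^Kv_jg_j$$
satisfies $|S|\le1$ and $\mathbf E(\tilde\Lambda S)>c$.

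*Step 2: the oscillating terms.* Let $w_j$ denote either $v_j$ or $v_jg_j$. We average over the frequency, as in Wiener's lemma on atoms. Dominated convergence gives
$$\lim_{L\to\infty}\frac1L\int_L^{2L}\mathbf E\Big|\frac1K\sum_jw_je^{\mathrm iNz_j}\Big|^2dN=\frac1{K^2}\sum_{i,j}\mathbf E(w_iw_j1_{\{z_i=z_j\}})\le\frac2K .$$
The inequality follows from (5.3), because $h$ is separating and $w_j$ vanishes on $\{X_{n_j}\in D\}$. The same computation applies with $2N$ in place of $N$. Adding the two estimates, we find a sequence of frequencies $N\to\infty$ along which
$$\Big\|\frac1K\sum_jv_j\cos(Nz_j)\Big\|_2^2+\Big\|\frac1K\sum_jv_jg_j\cos(2Nz_j)\Big\|_2^2\le\frac5K.\tag{5.4}$$
In the rest of the proof $N$ runs through this sequence.

*Step 3: the modulated sensor reveals $S$.* Let $h_N=h_{\beta,N}$ be the sensor modulated by $g$. Define the $\mathcal Z^{h_N}$-measurable variable
$$S_N=-\frac2{\beta K}\sum_{j=1}^K(\Pi_{h_N}v_j)\cos\big(Nh_N^1(X_{n_j})\big).$$
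Since $h_N\to h$ uniformly, Lemma 5.2 gives $\Pi_{h_N}v_j\to v_j$ in $L^2$. As $\beta$ and $K$ are fixed, (2.2) and (5.4) yield
$$\|S_N-S\|_2\le\beta+(1+2/\beta)\sqrt{5/K}+o(1).$$
By (5.2), this is at most $3\beta$ for large $N$. Consequently
$$\|\Pi_{h_N}\tilde\Lambda\|_2\ge\frac{\mathbf E(\tilde\Lambda S_N)}{\|S_N\|_2}\ge\frac{c-3\beta}{1+3\beta}\ge\frac c2,$$
provided that $\beta$ is small in terms of $c$.

Lemma 5.2 and (2.1) now show that, for large $N$,
$$a_\Lambda(h_N)\ge a_\Lambda(h)+\frac{c^2}{5},\qquad\operatorname{dist}(h_N,h)\le\beta(1+\|h\|_L).$$
The constant $c$ does not depend on $\beta$, which can be taken arbitrarily small. This contradicts the continuity of $a_\Lambda$ at $h$. □

PROOF OF THEOREM 3.2. Choose a countable family $\mathcal L$ of $\sigma(X)$-measurable variables, bounded by one, whose span is dense in $L^1(\sigma(X))$. By Lemmas 5.1 and 5.2 and by (F1), a generic $h$ is separating and is a continuity point of $a_\Lambda$ for every $\Lambda\in\mathcal L$. For such $h$, Lemmas 5.3 and 2.2 show that every opinion merges at $\kappa=0$. Theorem 3.4 extends this to all $\kappa>0$. □

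PROOF OF THEOREM 3.5. Put $\mathcal Z_t^h=\sigma\{h(X_s):0\le s\le t\}$, and define separating sensors using rational times. Lemmas 5.1 and 5.2 are unchanged. In Lemma 5.3, failure of the conclusion gives (5.1) at arbitrarily large real times. By right continuity of the paths, we may move each such time to a rational one while keeping the $\mathcal Z^h$-measurable weight $u$. The rest of that proof then applies. Thus for generic $h$,
$$\Delta(\Lambda,g(X_t)|\mathcal Z_t^h)\to0$$
for all $\Lambda\in L^1(\sigma(X))$ and all bounded $g$. It remains to adapt Proposition 4.1.

A stationary càdlàg process has no fixed discontinuities. So $\sigma\{h(X_s):s\le0\}$ is generated, up to null sets, by the integrals of $h(X_s)$ over bounded subintervals of $]-\infty,0]$. Step 1 therefore reduces the problem to showing that $\Delta(\Lambda,G(\mathbf Z_t)|\mathcal Y_t)\to0$ when $|\Lambda|\le1$. Here
$$\mathbf Z_t=(h(X_{t-k+s}))_{0\le s\le k}\in H:=L^2([0,k];\mathbb R^q),$$
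and $G$ is a bounded Lipschitz function on $H$.

Define $\Lambda_t$ and $\rho_t$ as in Step 2, with $\ell=t-k$. Let $J_j$ be the orthogonal projection of $H$ onto the step functions on $2^j$ equal intervals. Applying Step 2 to the increments of $Y$ over these intervals gives
$$\mathbf E|\rho_t(\varphi\circ J_j)|\to0\qquad\text{for all }\varphi\in U_b(J_jH).$$

In Step 3, integrate out the increments of $B$ after time $\ell$. By the Cameron–Martin formula, the resulting function $\psi_t$ is Lipschitz on $H$ with constant at most $1/\kappa$. Hence the functions $G\psi_t$ are uniformly bounded and uniformly Lipschitz. Replacing $G\psi_t$ by $(G\psi_t)\circ J_j$ changes $\mathbf E\rho_t(G\psi_t)$ by at most
$$C\,\mathbf E\min\{1,\|\mathbf Z_t-J_j\mathbf Z_t\|_H\}.$$
The law of $\mathbf Z_t$ does not depend on $t$, so this error tends to zero as $j\to\infty$, uniformly in $t$. For the same reason we may then insert a compactly supported cutoff on $J_jH$, with uniformly small error. The Arzelà–Ascoli argument of Step 3 finishes the proof. □

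**6. Proof of Theorem 3.8.** Let $\mathcal T$ be the countable family of functions $\cos\langle k,\cdot\rangle$ and $\sin\langle k,\cdot\rangle$ with $k\in\mathbb Q^d$. For $g\in\mathcal T$ and $\eta>0$, let $\mathcal O(g,\eta)$ be the set of $h\in\mathcal S$ for which some $u\in U_b(\mathbb R)$ satisfies
$$\sup_{x\in\mathbb R^d}\Big|\int\big\{u(h^1(x+se))-g(x+se)\big\}\,p(s)\,ds\Big|<\eta.\tag{6.1}$$

LEMMA 6.1. *The set $\mathcal O(g,\eta)$ is open and dense in $\mathcal S$.*

PROOF. Openness follows from the uniform continuity of $u$. For density, put
$$I_N(h,w)=\sup_x\Big|\int w(x+se)\,e^{\mathrm iNh^1(x+se)}p(s)\,ds\Big| .$$
Take the sensor $h_{\beta,N}$ modulated by $g$, and the function $u(z)=-\frac2\beta\cos Nz$. By (2.2), the left side of (6.1) is then at most
$$\beta+I_{2N}(h,g)+\frac2\beta I_N(h,1).\tag{6.2}$$

Let $\mathcal S=\mathcal H^1$ and $0<\beta<1$. By Lemma A.2, after moving $h$ by at most $2\beta$ we may assume that $\limsup_NI_N(h,w)\le\beta^2$ for $w=1$ and $w=g$. Then (6.2) is less than $5\beta$ for large $N$. By (2.1), the total change in the sensor is $O(\beta)$. Let $\beta\to0$.

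Let $\mathcal S=\mathcal H_e^\infty$. Every neighborhood of $h$ contains a ball for the $C^r$ norm, for some $r\ge1$. Take $\beta=N^{-r}$. The perturbation $N^{-r-1}g\sin(Nh^1)$ has $C^r$ norm $O(1/N)$. By Lemma A.1, (6.2) tends to zero as $N\to\infty$. □

PROOF OF THEOREM 3.8. Let $h$ belong to the residual set $\bigcap_{g\in\mathcal T}\bigcap_{j\ge1}\mathcal O(g,1/j)$. For $n\geq1$, denote the predictor by $\bar\pi_n^\mu=\mathbf P^\mu(X_n\in\cdot\,|\mathcal Y_{n-1})$. Note that $\mathbf P^\mu\ll\mathbf P^\nu$.

*Step 1: the characteristic functions merge.* For bounded $v$,
$$\mathbf E^\mu(v(Y_n^1)|\mathcal Y_{n-1})=\bar\pi_n^\mu((v*\gamma_\kappa)\circ h^1),$$
and likewise for $\nu$. By (F2) and (F3), it follows that $(\bar\pi_n^\mu-\bar\pi_n^\nu)(u\circ h^1)\to0$ $\mathbf P^\mu$-a.s. for every $u\in U_b(\mathbb R)$.

By (3.1), each predictor is the convolution of a probability measure with $\lambda$. So (6.1) shows that its integrals of $u\circ h^1$ and of $g$ differ by less than $\eta$. Since $\eta$ is arbitrary,
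$$(\bar\pi_n^\mu-\bar\pi_n^\nu)(e^{\mathrm i\langle k,\cdot\rangle})\to0\qquad\mathbf P^\mu\text{-a.s., for all }k\in\mathbb Q^d.\tag{6.3}$$

*Step 2: the predictors merge.* Fix $\eta>0$ and an integer $R\geq1$. Choose a Lipschitz cutoff with values in $[0,1]$ that equals one on the ball of radius $R$ and is supported in $]-2R,2R[^d$. Multiply $f\in\mathrm{Lip}(\mathbb R^d)$ by this cutoff, and extend the product with period $2\pi R$ in each coordinate.

Fejér means of one fixed order approximate all these extensions within $\eta$. They are bounded by one, their coefficients are bounded by one, and their frequencies lie in a fixed finite set $F\subset\mathbb Q^d$. Applying this to the translates $f(\hat X_n+\cdot)$ gives
$$\|\bar\pi_n^\mu-\bar\pi_n^\nu\|_{\rm BL}\le2\eta+2(\bar\pi_n^\mu+\bar\pi_n^\nu)\{x:|x-\hat X_n|>R\}+\sum_{k\in F}\big|(\bar\pi_n^\mu-\bar\pi_n^\nu)(e^{\mathrm i\langle k,\cdot\rangle})\big| .$$
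The $\mathbf P^\mu$-expectation of each of the two tail masses has the form $\mathbf E^\nu(\frac{d\mu}{d\nu}(X_0)W)$, where $0\le W\le1$ and $\mathbf E^\nu W=\mathbf P^\nu(|X_n-\hat X_n|>R)$. By trackability these expectations tend to zero as $R\to\infty$, uniformly in $n$. With (6.3) we obtain
$$\mathbf E^\mu\|\bar\pi_n^\mu-\bar\pi_n^\nu\|_{\rm BL}\to0.\tag{6.4}$$

*Step 3: the filters merge.* Let $L_n(x)$ be the density of $\gamma_\kappa$ at $Y_n-h(x)$. The Bayes formula gives
$$\pi_n^\mu(f)-\pi_n^\nu(f)=\frac{(\bar\pi_n^\mu-\bar\pi_n^\nu)(fL_n)-\pi_n^\nu(f)\,(\bar\pi_n^\mu-\bar\pi_n^\nu)(L_n)}{\bar\pi_n^\mu(L_n)} .$$
Since $h$ is Lipschitz, $\|L_n\|_\infty$ and $\|L_n\|_L$ are bounded by a deterministic constant. Hence
$$\|\pi_n^\mu-\pi_n^\nu\|_{\rm BL}\le C\,\frac{\|\bar\pi_n^\mu-\bar\pi_n^\nu\|_{\rm BL}}{\bar\pi_n^\mu(L_n)} .$$
The denominator is the conditional density of $Y_n$ given $\mathcal Y_{n-1}$, evaluated at $Y_n$. Therefore
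$$\mathbf P^\mu(\bar\pi_n^\mu(L_n)\le t)\le t(2R)^q+\mathbf P^\mu(|Y_n-h(\hat X_n)|>R).$$
The sequence $Y_n-h(\hat X_n)$ is tight under $\mathbf P^\mu$, so $1/\bar\pi_n^\mu(L_n)$ is tight as well. By (6.4), the distance between the filters tends to zero in probability. As it is bounded, it also tends to zero in mean. □

## APPENDIX A: OSCILLATORY INTEGRALS

We estimate the quantity $I_N(h,w)$ from the proof of Lemma 6.1. Both estimates are standard nonstationary phase bounds; the point is their uniformity in $x$.

LEMMA A.1. *Let $p$ be smooth with integrable derivatives of all orders, let $h\in\mathcal H_e^\infty$, and let $w\in\mathcal T$. Then $I_N(h,w)=O(N^{-j})$ for every $j$.*

PROOF. Put $\varphi_x(s)=h^1(x+se)$. Integrate by parts $j$ times, using
$$e^{\mathrm iN\varphi_x}=(\mathrm iN\varphi_x')^{-1}\frac d{ds}e^{\mathrm iN\varphi_x}.$$
There are no boundary terms, as $p$ and its derivatives vanish at infinity. The functions $1/\varphi_x'$ and $w(x+se)$, and all their derivatives in $s$, are bounded uniformly in $x$. The integral is thus at most $C_jN^{-j}\sum_{i\le j}\|p^{(i)}\|_1$. □

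LEMMA A.2. *Let $p$ be any probability density, let $h\in\mathcal H^1$, and let $0<\beta<1$. There is $\tilde h\in\mathcal H^1$ with $\operatorname{dist}(\tilde h,h)\le2\beta$ such that*
$$\limsup_{N\to\infty}I_N(\tilde h,w)\le\beta^2\qquad\text{for all }w\in\mathcal T .$$

PROOF. For $M\ge1$, define $\tilde h$ by adding $\frac\beta M\sin(M\langle e,x\rangle)$ to $h^1$. Then $\operatorname{dist}(\tilde h,h)\le2\beta$. The phase $\varphi_x(s)=\tilde h^1(x+se)$ has derivative
$$\varphi_x'(s)=\partial_eh^1(x+se)+\beta\cos(M\langle e,x\rangle+Ms).$$
Choose $R$ with $\int_{|s|>R}p\le\beta^2/2$. Given $t>0$, take $M$ so large that $\partial_eh^1$ varies by at most $t$ on every segment of length $2\pi/M$.

For any constant $a$, the set $\{\theta:|a+\beta\cos\theta|\le2t\}$ occupies at most a fraction $C\sqrt{t/\beta}$ of a period. Hence the set $\{s\in[-R,R]:|\varphi_x'(s)|\le t\}$ has Lebesgue measure at most $C'(R+1)\sqrt{t/\beta}$, for every $x$. Fix $t$ so small that all sets of this measure have $p$-mass at most $\beta^2/2$, and fix $M$ accordingly.

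Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to zero on $[-t/2,t/2]$ and to one outside $[-t,t]$. It remains to show that
$$\int_{-R}^R\chi(\varphi_x'(s))\,w(x+se)\,e^{\mathrm iN\varphi_x(s)}p(s)\,ds\xrightarrow{N\to\infty}0$$
uniformly in $x$. By approximation in $L^1$ we may assume here that $p$ is continuous. The integral then equals $\int_{-R}^Ra_x\varphi_x'e^{\mathrm iN\varphi_x}ds$, where
$$a_x(s)=\frac{\chi(\varphi_x'(s))}{\varphi_x'(s)}\,w(x+se)\,p(s).$$
The family $(a_x)$ is uniformly bounded and equicontinuous on $[-R,R]$. So for each $\delta>0$ there are finitely many $C^1$ functions $a$ that approximate all its members within $\delta$. For each such $a$, integration by parts gives $\int_{-R}^Ra\varphi_x'e^{\mathrm iN\varphi_x}ds=O(1/N)$, uniformly in $x$. The approximation error is at most $2R\delta\|\tilde h\|_L$. Let $N\to\infty$ and then $\delta\to0$. □
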